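\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\df}[1]{\mathrm{df}(#1)}
\newcommand{\scc}{\operatorname{scc}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Colouring defect 3 and perfect matching index 5]{Cubic graphs
of colouring defect 3 and\\ perfect matching index 5: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The colouring defect of a bridgeless cubic graph is the least number
of edges missed by three perfect matchings, and its perfect matching
index is the least number of perfect matchings that miss no edge.
Karab\'a\v{s}, M\'a\v{c}ajov\'a, Nedela, and \v{S}koviera proved that
the graphs with defect $3$ and index $5$ are precisely those built from
the Petersen graph by replacing edges and vertices outside a fixed
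$6$-cycle with certain $3$-edge-colourable graphs. We give a short proof
of this characterisation which depends only on the matching theorems of
Tutte and Hall. It treats all $2$-connected graphs at once and involves
no decomposition theorem and no enumeration of colourings. The
cyclically $4$-edge-connected case and Berge's conjecture for graphs of
defect $3$, both used in the original proof, come out as corollaries.
We also deduce the length of a shortest cycle cover of every cubic graph
of defect $3$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Questions about covering a cubic graph with perfect matchings
or with cycles are usually easy when the graph has a
$3$-edge-colouring. Their difficulty lies with \emph{snarks}, the
$2$-connected cubic graphs that have none. This paper concerns the
snarks in which three perfect matchings come as close to a colouring as
they can.

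\textbf{Berge's conjecture.} The \emph{perfect matching index} $\pi(G)$
of a bridgeless cubic graph $G$ is the least number of perfect matchings
whose union is $E(G)$. It equals $3$ exactly when $G$ is
$3$-edge-colourable, and Berge conjectured that it never exceeds $5$.
The value $5$ is attained by the Petersen graph $Pg$. Graphs with
$\pi(G)\ge5$ also matter for the conjecture of Alon and Tarsi \cite{AT}
on short cycle covers, since Steffen \cite{S} showed that all other
bridgeless cubic graphs have cycle covers of the least conceivable
length.

\textbf{Colouring defect.} The least number of edges of $G$ lying
outside the union of three perfect matchings is the \emph{colouring
defect}, or \emph{defect}, $\df{G}$. Steffen \cite{S} introduced this
invariant and proved that it is at least $3$ for every snark. When it
equals $3$, the three missed edges lie on a $6$-cycle, called a
hexagonal core. Karab\'a\v{s}, M\'a\v{c}ajov\'a, Nedela, and
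\v{S}koviera \cite{KMNS-Berge} proved that graphs of defect $3$ satisfy
Berge's conjecture, and that $Pg$ is the only cyclically
$4$-edge-connected one with index $5$. In \cite[Theorem~6.10]{KMNS} they
described all $2$-connected cubic graphs with defect $3$ and index $5$
(see also the extended abstract \cite{KMNS-Euro}). These graphs arise
from $Pg$ by inserting colourable graphs into edges, and substituting
colourable quasi-bipartite graphs for vertices, outside a fixed
$6$-cycle.

The proof in \cite{KMNS} is a reduction to the cyclically
$4$-edge-connected case. It requires a unique decomposition theorem for
small edge cuts, results of \cite{KMNS-def} on how a core can meet such
cuts, and a separate theorem on cores that meet a triangle. The triangle
theorem and the cyclically $4$-edge-connected case are each proved by
analysing fifteen types of colourings of a $6$-edge-cut.

\textbf{Main results.} We prove the full characterisation
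(Theorem~\ref{thm:main}) without any of these ingredients. Let $C$ be a
hexagonal core of a graph $G$ with $\pi(G)\ge5$. As in
\cite{KMNS-Berge}, Tutte's theorem shows that $G-V(C)$ becomes bipartite
after some $3$-edge-cuts are contracted. The new step is to look at two
\emph{opposite} edges leaving $C$. If they extended to a perfect
matching of the contracted graph, the complementary $2$-factor would be
bipartite and $G$ would be colourable. So they do not, and Hall's theorem
places them in a common $3$-edge-cut. The three cuts obtained from the
three opposite pairs display the Petersen graph
(Theorem~\ref{thm:structure}). One more use of Tutte's theorem then
shows that the pieces replacing its vertices are quasi-bipartite. Edge
insertions need no separate argument, because they are a special case of
vertex substitutions.

The two main theorems of \cite{KMNS-Berge} and the triangle theorem of
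\cite{KMNS} follow at once (Corollary~\ref{cor:known}). The auxiliary
lemmas are mostly variants of known ones. We prove all of them and
indicate their origin as we go.

\textbf{Structure of the paper.} Section~\ref{sec:prelim} fixes the
terminology and derives a consequence of Tutte's theorem.
Sections~\ref{sec:cores} and~\ref{sec:subst} deal with hexagonal cores
and with substitutions, respectively. The characterisation is proved in
Section~\ref{sec:main} and applied to cycle covers in
Section~\ref{sec:scc}. Two remarks end the paper.

\section{Preliminaries}\label{sec:prelim}

\noindent Graphs are finite and may have parallel edges. A cubic graph
is \emph{$2$-connected} if it is connected and bridgeless; this includes
the \emph{dipole} $D_3$, formed by two vertices and three parallel
edges. For a set $X$ of vertices, $\delta(X)$ is the set of edges with
exactly one end in $X$, and $N(X)$ is the set of neighbours of vertices
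of $X$. In a cubic graph $|\delta(X)|\equiv|X|\pmod2$, and every perfect
matching $M$ satisfies $|M\cap\delta(X)|\equiv|X|\pmod2$. In particular,
if the graph is bridgeless and $|X|$ is odd, then $|\delta(X)|\ge3$.

We write \emph{colourable} for $3$-edge-colourable. A colourable cubic
graph has no bridge. A cubic graph is colourable if it has two disjoint
perfect matchings, and hence also if it has a perfect matching whose
complementary $2$-factor is bipartite.

We label the Petersen graph as follows. It consists of a $6$-cycle
$C=(c_0c_1\ldots c_5)$, vertices $x_0,x_1,x_2,y$, and the edges $c_jx_j$
and $x_jy$, where indices of $c$ are read modulo $6$ and indices of $x$
modulo $3$. Its automorphism group is transitive on vertices and on
$6$-cycles. It has exactly six perfect matchings, namely
\[
P_j=\{c_jx_j,\ c_{j+1}x_{j+1},\ yx_{j+2},\ c_{j+2}c_{j+3},\
c_{j+4}c_{j+5}\},\qquad j\in\mathbb{Z}_6 .
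\]
Each edge lies in exactly two of them and any two of them share an edge,
so $\pi(Pg)=5$.

The proof of the characterisation quotes only the following two
theorems.

\begin{theorem}[Tutte \cite{T}]
If a graph $H$ has no perfect matching, then there is a set
$S\subseteq V(H)$ such that $H-S$ has more than $|S|$ components of odd
order.
\end{theorem}

\begin{theorem}[Hall \cite{H}]
If a bipartite graph with a partite set $S$ has no matching covering
$S$, then $|N(T)|<|T|$ for some $T\subseteq S$.
\end{theorem}

Tutte's theorem will be used in the form of the next lemma. The case
$k=2$ is essentially \cite[Theorem~4.1]{KMNS-Berge}.

\begin{lemma}\label{lem:tutte}
Let $G$ be a $2$-connected cubic graph, let $Z$ be a nonempty set of
vertices, and let $k\in\{1,2\}$ have the parity of $|Z|$. Assume that
$|\delta(Z)|\le3k$ and that $G-Z$ has no perfect matching. Then
$|\delta(Z)|=3k$, and $G-Z$ contains an independent set $S$ with no
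neighbour in $Z$ such that $G-(Z\cup S)$ has $|S|+k$ components, each
left by exactly three edges.
\end{lemma}

\begin{proof}
Choose $S$ so that $G-(Z\cup S)$ has $q>|S|$ odd components. Since $G$
has even order, $q-|S|\equiv|Z|\pmod 2$, and so $q\ge|S|+k$. Therefore
\[
3|S|+3k\le 3q\le|\delta(Z\cup S)|\le 3|S|+|\delta(Z)|\le 3|S|+3k,
\]
and equality holds throughout. Equality in the second place means that
each odd component is left by three edges and that there is no even
component. Equality in the third place means that $S$ is independent and
has no neighbour in $Z$.
\end{proof}

We now recall the operations of \cite{KMNS}. Let $H$ and $K$ be disjoint
$2$-connected cubic graphs.

To \emph{insert} $K-ab$ into an edge $uw$ of $H$, where $ab$ is an edge
of $K$, delete $uw$ and $ab$ and add the edges $ua$ and $wb$.

To \emph{substitute} a vertex $u$ of $H$ with $K-v$, where $v$ is a
vertex of $K$, delete $u$ and $v$ and glue the three edges formerly at
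$u$ to the three edges formerly at $v$ by any bijection. The resulting
three edges form the \emph{principal cut} $R$. We regard them as edges
of both $H$ and $K$, so the new graph has edge set $E(H)\cup E(K)$, and
$E(H)\cap E(K)=R$. If $K=D_3$, the substitution changes nothing and is
called \emph{trivial}. Substitutions at distinct vertices can be
performed in any order.

Both operations produce $2$-connected cubic graphs. Conversely, let $G$
be a $2$-connected cubic graph and let $|\delta(X)|=3$. Denote by $G/X$
the graph obtained by shrinking $X$ to a vertex, and by $K_X$ the graph
obtained by shrinking $V(G)-X$ to a vertex $v$. Both are $2$-connected
and cubic, and $G$ arises from $G/X$ by a substitution with $K_X-v$.

A $2$-connected cubic graph $K$ is \emph{quasi-bipartite} if it has a
\emph{bipartising set}: an independent set $U$ with $|U|\ge2$ such that
contracting each component of $K-U$ yields a bipartite cubic graph with
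$U$ as a partite set. The last condition says that each component of
$K-U$ is left by exactly three edges. In that case $K-U$ has $|U|$
components, all of them odd. A substitution with $K-v$ is \emph{correct}
if $K$ has a bipartising set $U$ for which $\{v\}$ is a component of
$K-U$.

\section{Hexagonal cores}\label{sec:cores}

\noindent A \emph{$3$-array} of a cubic graph is a triple of perfect
matchings. An edge is \emph{uncovered}, or \emph{simply},
\emph{doubly}, or \emph{triply covered}, according to the number of
members of the triple containing it. At each vertex these numbers are
$(1,1,1)$, $(2,1,0)$, or $(3,0,0)$. The edges that are not simply
covered form the \emph{core}. A \emph{hexagonal core} is a $6$-cycle
which is the core of some $3$-array; its edges are then alternately
uncovered and doubly covered. For instance, $C$ is a hexagonal core of
$Pg$, by virtue of the $3$-array $P_0,P_2,P_4$.

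The following lemma goes back to Steffen \cite{S}; see also
\cite[Theorem~3.3]{KMNS-def}.

\begin{lemma}\label{lem:core}
A snark has defect $3$ if and only if it has a hexagonal core.
\end{lemma}

\begin{proof}
A $3$-array with a hexagonal core leaves three edges uncovered. It
therefore suffices to show that if a $3$-array $M_1,M_2,M_3$ of a snark
$G$ leaves at most three edges uncovered, then its core is a $6$-cycle.

Let $d$ and $t$ be the numbers of doubly and triply covered edges. Since
$|M_1|+|M_2|+|M_3|=|E(G)|$, the number of uncovered edges is $d+2t$, so
$d+2t\le3$. As $G$ has no two disjoint perfect matchings, each
$M_i\cap M_j$ with $i\ne j$ is nonempty. Moreover,
\begin{itemize}
\item[$(*)$] if $M_i\cap M_j=\{e\}$, then no uncovered edge is parallel
to $e$,
\end{itemize}
for exchanging $e$ for such an edge would make $M_i$ disjoint from
$M_j$.

Suppose that an edge $e$ is triply covered. Then $t=1$ and $d\le1$, so
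$M_i\cap M_j=\{e\}$ for some $i\ne j$. Each end of $e$ meets two of the
at most three uncovered edges, so one of these is parallel to $e$. This
contradicts $(*)$.

Hence $t=0$. It follows that $d=3$ and that each $M_i\cap M_j$ is a
single edge. The core thus has six edges and consists of disjoint
circuits on which uncovered and doubly covered edges alternate. By
$(*)$ none of them has length $2$, so the core is a $6$-cycle.
\end{proof}

\begin{lemma}\label{lem:piece}
Let $C$ be a hexagonal core of a $2$-connected cubic graph $G$. If
$X\subseteq V(G)-V(C)$ and $|\delta(X)|=3$, then $K_X$ is colourable.
\end{lemma}

\begin{proof}
In a $3$-array with core $C$, every edge of $K_X$ is simply covered.
Each of the three matchings contains an odd number of edges of
$\delta(X)$, and hence exactly one. They therefore induce a
$3$-edge-colouring of $K_X$.
\end{proof}

\section{Substitutions and perfect matching covers}\label{sec:subst}

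\noindent In this section we determine how a substitution affects the
perfect matching index. The lemmas are close relatives of Lemmas~5.1
and~6.7 and Theorems~6.8 and~6.9 of \cite{KMNS}. The count in part~(ii)
of the first one is the usual proof that barrier cuts are tight
(see \cite{LP}).

\begin{lemma}\label{lem:lift}
Let $G$ arise from $H$ by substituting a vertex $u$ with $K-v$, where
$K$ is colourable, and let $R$ be the principal cut.
\begin{enumerate}[{\rm (i)}]
\item We have $\pi(G)\le\pi(H)$, and every hexagonal core of $H$
avoiding $u$ is a hexagonal core of $G$.
\item If the substitution is correct, then every perfect matching of $G$
has exactly one edge in $R$, and $\pi(G)=\pi(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix a $3$-edge-colouring of $K$, and for $e\in R$ let $A_e$ be the
colour class containing $e$. A perfect matching $M$ of $H$ contains a
unique edge $e\in R$, and it lifts to the perfect matching $M\cup A_e$
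of $G$. When a family of perfect matchings is lifted, each edge of $H$
is covered as many times as before, and each edge of $A_e$ is covered as
many times as $e$. Both statements follow.

(ii) Let $U$ be a bipartising set such that $\{v\}$ is a component of
$K-U$, and let $M$ be a perfect matching of $G$. The other $|U|-1$
components of $K-U$ are odd, and in $G$ they are joined only to $U$. So
$M$ matches at least $|U|-1$ vertices of $U$ into them. Every edge of
$R$ has an end in $U$, whence $|M\cap R|\le1$, and by parity
$|M\cap R|=1$. Thus $M\cap E(H)$ is a perfect matching of $H$, which
gives $\pi(H)\le\pi(G)$.
\end{proof}

\begin{lemma}\label{lem:correct}
A nontrivial substitution with $K-v$ is correct unless $v$ has three
distinct neighbours and $K-v-N(v)$ has a perfect matching.
\end{lemma}

\begin{proof}
Put $Z=\{v\}\cup N(v)$. Since $K\ne D_3$, the vertex $v$ has two or
three neighbours. If it has two, then $|Z|=3$ and $|\delta(Z)|\le3$, and
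$K-Z$ has no perfect matching because its order is odd. If it has three,
then $|Z|=4$ and $|\delta(Z)|\le6$, and we may assume that $K-Z$ has no
perfect matching. In both cases Lemma~\ref{lem:tutte} provides a set $S$
and shows that the bound on $|\delta(Z)|$ is attained, which means that
$N(v)$ is independent. Hence $U=S\cup N(v)$ is independent. The
components of $K-U$ are $\{v\}$ and the components of $K-(Z\cup S)$, and
each is left by three edges.
\end{proof}

\begin{corollary}\label{cor:insert}
An insertion of an edge-deleted colourable graph into an edge $uw$ is a
correct substitution of $u$ with a vertex-deleted colourable graph.
\end{corollary}

\begin{proof}
Let $G$ arise from $H$ by inserting $K-ab$ into $uw$, and put
$X=V(K)\cup\{u\}$. Then $|\delta(X)|=3$ and $G/X=H$. The graph $K_X$
consists of $K-ab$, the edges $ua$ and $vb$, and two parallel edges
$uv$. A colouring of $K$ extends to $K_X$ by giving $ua$ and $vb$ the
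colour of $ab$. Since $v$ has just two neighbours,
Lemma~\ref{lem:correct} applies.
\end{proof}

The last lemma extends the known fact that replacing a vertex of $Pg$ by
a triangle lowers the index to $4$ (see \cite{EM}).

\begin{lemma}\label{lem:incorrect}
Let $G$ arise from $Pg$ by a nontrivial substitution of one vertex with
$K-v$, where $K$ is colourable. If the substitution is not correct, then
$\pi(G)\le4$.
\end{lemma}

\begin{proof}
By vertex-transitivity we may assume that the substituted vertex is $y$.
By Lemma~\ref{lem:lift}(i), $G$ has a $3$-array with core $C$. By
Lemma~\ref{lem:correct}, $v$ has three distinct neighbours and
$K-v-N(v)$ has a perfect matching $F$. The principal cut $R$ matches
$N(v)$ to $\{x_0,x_1,x_2\}$. Hence $F$, $R$, and the three uncovered
edges of $C$ together form a perfect matching of $G$. With the $3$-array
it covers $E(G)$.
\end{proof}

\section{Snarks of defect 3 that need five perfect matchings}
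\label{sec:main}

\noindent The following theorem is the heart of the proof. The
contraction at its start, and the idea of colouring a nearly bipartite
graph by finding a perfect matching that contains all the offending
edges, come from \cite{KMNS-Berge}; compare Theorem~4.4 there. Claim~2
is a standard uncrossing argument.

\begin{theorem}\label{thm:structure}
Let $C=(c_0c_1\ldots c_5)$ be a hexagonal core of a snark $G$. If
$G-V(C)$ has no perfect matching, then $G$ arises from the Petersen
graph with the $6$-cycle $C$ by substituting each of the four vertices
outside $C$, possibly trivially, with a vertex-deleted colourable cubic
graph.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:tutte} with $Z=V(C)$ and $k=2$. It shows that $C$
has no chord and provides a set $S$. Shrink each component of
$G-(V(C)\cup S)$ to a vertex. Call the resulting cubic graph $G^*$ and
the set of shrunken vertices $B$. Then $|B|=|S|+2$, and every edge of
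$G^*$ outside $C$ joins $B$ to $S\cup V(C)$. By Lemma~\ref{lem:piece},
$G$ arises from $G^*$ by substitutions with colourable graphs.
Lemma~\ref{lem:lift}(i) gives $\pi(G^*)\ge\pi(G)>3$, so $G^*$ is not
colourable.

We now work in $G^*$. Let $b_j$ be the neighbour of $c_j$ in $B$; these
six vertices need not be distinct. Call a set $X\subseteq S\cup B$
\emph{closed} if $N(X\cap S)\subseteq X$. Unions and intersections of
closed sets are closed. A closed set $X$ spans exactly $3|X\cap S|$
edges, and therefore
\begin{equation}\label{eq:closed}
|\delta(X)|=3\bigl(|X\cap B|-|X\cap S|\bigr).
\end{equation}

\medskip\noindent
Claim~1. \emph{For each $i\in\{0,1,2\}$ there is a closed set $X_i$ that
contains $b_i$ and $b_{i+3}$ and has $|\delta(X_i)|=3$.}

\medskip\noindent
\emph{Proof of Claim~1.} By symmetry let $i=0$. If $b_0=b_3$, take
$X_0=\{b_0\}$. Assume that $b_0\ne b_3$, so that
$|B-\{b_0,b_3\}|=|S|$. Suppose that $S$ can be matched into
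$B-\{b_0,b_3\}$. Adding the edges
\[
c_0b_0,\quad c_3b_3,\quad c_1c_2,\quad c_4c_5
\]
we obtain a perfect matching of $G^*$. The complementary $2$-factor is
bipartite, with partite sets $B\cup\{c_0,c_3\}$ and
$S\cup\{c_1,c_2,c_4,c_5\}$. So $G^*$ is colourable, a contradiction.

By Hall's theorem, there is a set $T\subseteq S$ with
$|N(T)-\{b_0,b_3\}|<|T|$. The set $X_0=T\cup N(T)\cup\{b_0,b_3\}$ is
closed and $|X_0\cap B|\le|T|+1$. By \eqref{eq:closed}, $|\delta(X_0)|$
is a multiple of $3$ not exceeding $3$. It is positive because
$c_0b_0\in\delta(X_0)$. This proves Claim~1.

\medskip\noindent
Claim~2. \emph{The sets $X_0$, $X_1$, $X_2$ are pairwise disjoint, and
no edge joins two of them.}

\medskip\noindent
\emph{Proof of Claim~2.} Let $i\ne j$. From \eqref{eq:closed} we get
\[
|\delta(X_i\cup X_j)|+|\delta(X_i\cap X_j)|
=|\delta(X_i)|+|\delta(X_j)|=6 .
\]
Both terms on the left are multiples of $3$, and the first counts at
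least four edges leaving $C$. So the second is $0$, and
$X_i\cap X_j=\emptyset$ because $G^*$ is connected. An edge between
$X_i$ and $X_j$ would have an end in $S$, and the closed set containing
that end would also contain the other. This proves Claim~2.

\medskip
Put $Y=(S\cup B)-(X_0\cup X_1\cup X_2)$. Each $X_i$ is joined to $C$ by
the edges $c_ib_i$ and $c_{i+3}b_{i+3}$, and this accounts for all edges
leaving $C$. By Claim~2, the third edge of $\delta(X_i)$ ends in $Y$,
and these three edges form $\delta(Y)$. Shrinking $X_0,X_1,X_2,Y$ to
vertices $x_0,x_1,x_2,y$ thus gives the Petersen graph as labelled in
Section~\ref{sec:prelim}. The preimages of these four sets in $G$ avoid
$C$ and are left by three edges each, so Lemma~\ref{lem:piece} finishes
the proof.
\end{proof}

We can now prove the characterisation \cite[Theorem~6.10]{KMNS}.

\begin{theorem}\label{thm:main}
For a $2$-connected cubic graph $G$ the following are equivalent.
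\begin{enumerate}[{\rm (i)}]
\item $\df{G}=3$ and $\pi(G)=5$.
\item $\df{G}=3$ and $\pi(G)\ge5$.
\item $G$ can be obtained from the Petersen graph with a fixed $6$-cycle
$C$ by a possibly empty sequence of operations of two kinds:
\begin{itemize}
\item[{\rm (O1)}] inserting $K-ab$ into an edge of $E(Pg)-E(C)$, where
$K$ is a connected colourable cubic graph;
\item[{\rm (O2)}] correctly substituting a vertex of $V(Pg)-V(C)$ with
$K-v$, where $K$ is a connected colourable quasi-bipartite cubic graph.
\end{itemize}
\end{enumerate}
In {\rm (iii)}, the cycle $C$ is a hexagonal core of $G$. Conversely, if
{\rm (ii)} holds, then any hexagonal core of $G$ can serve as $C$, and
{\rm (O2)} alone suffices.
\end{theorem}

\begin{proof}
(iii)$\Rightarrow$(i). The Petersen graph has index $5$ and hexagonal
core $C$. The cycle $C$ has no chord, and neither operation creates one.
So every edge used in (O1) has an end outside $C$. By
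Corollary~\ref{cor:insert}, each operation is therefore a correct
substitution, with a colourable graph, of a vertex outside $C$ in the
current graph. By Lemma~\ref{lem:lift}, the index remains $5$ and $C$
remains a hexagonal core. In particular $G$ is a snark, and $\df{G}=3$
by Lemma~\ref{lem:core}.

(i)$\Rightarrow$(ii) is trivial.

(ii)$\Rightarrow$(iii). By Lemma~\ref{lem:core}, $G$ has a hexagonal
core; let $C$ be any one. A perfect matching of $G-V(C)$, together with
the three uncovered edges of $C$, would be a fourth perfect matching
completing the $3$-array to a cover of $G$. So $G-V(C)$ has no perfect
matching, and by Theorem~\ref{thm:structure}, $G$ arises from $Pg$ by
four substitutions with colourable graphs at the vertices outside $C$.
Discard the trivial ones. If one of the rest is not correct, perform it
first. By Lemma~\ref{lem:incorrect} it lowers the index to at most $4$,
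and by Lemma~\ref{lem:lift}(i) the others do not raise it. This
contradicts $\pi(G)\ge5$, so all the substitutions are of type (O2).
\end{proof}

Three results on which the proof in \cite{KMNS} rests are now easy
consequences. They are Theorems~1.1 and~1.2 of \cite{KMNS-Berge} and
Theorem~5.4 of \cite{KMNS}.

\begin{corollary}\label{cor:known}
Every snark $G$ of defect $3$ has $\pi(G)\le5$. If $G$ is cyclically
$4$-edge-connected and different from $Pg$, or if a hexagonal core of
$G$ meets a triangle, then $\pi(G)=4$.
\end{corollary}

\begin{proof}
Assume that $\pi(G)\ge5$ and let $C$ be any hexagonal core. By
Theorem~\ref{thm:main}, $\pi(G)=5$ and $G$ arises from $Pg$ by
substitutions outside $C$. If $G\ne Pg$, some vertex is replaced by a
set $X$ with $|X|\ge3$. This set spans $(3|X|-3)/2\ge|X|$ edges, so the
$3$-edge-cut $\delta(X)$ separates a circuit from $C$. Finally, $C$ has
no chord and no two consecutive vertices of $C$ have a common neighbour,
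so $C$ meets no triangle.
\end{proof}

\section{Short cycle covers}\label{sec:scc}

\noindent Here a \emph{cycle} is a union of disjoint circuits, and
$\scc(G)$ is the least total length of a family of cycles covering
$E(G)$. Let $G$ be cubic with $n$ vertices and $m$ edges. The length of
a cover is the sum, over all vertices, of the number of cycles through
the vertex. Each vertex lies on at least two of the cycles, so
$\scc(G)\ge2n=4m/3$. We use two known facts: $\scc(G)=4m/3$ whenever
$\pi(G)\le4$ \cite[Theorem~3.1]{S}, and $\scc(Pg)=21$.

The next result is the application of Theorem~\ref{thm:main} given in
\cite[Section~7]{KMNS}, and the upper bound is proved by the
construction used there.

\begin{theorem}
Let $G$ be a snark of defect $3$ with $m$ edges. Then $\scc(G)=4m/3$ if
$\pi(G)=4$, and $\scc(G)=4m/3+1$ otherwise.
\end{theorem}

\begin{proof}
We may assume that $\pi(G)=5$, so that $G$ arises from $Pg$ by
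operations (O2). The cycle $C$ and the pentagons $(yx_0c_0c_1x_1)$,
$(yx_2c_2c_3x_0)$, and $(yx_1c_4c_5x_2)$ cover $Pg$, with $y$ on three
of them and every other vertex on two. Apply an automorphism to move the
exceptional vertex to $c_0$. When a vertex $u$ outside $C$ is
substituted with $K-v$, the two cycles through $u$ omit distinct edges
$e$ and $e'$ at $u$. With the notation of the proof of
Lemma~\ref{lem:lift}, add $E(K)-A_e$ to the first cycle and
$E(K)-A_{e'}$ to the second. This covers the new edges and puts each new
vertex on exactly two cycles. Hence $\scc(G)\le4m/3+1$.

Suppose that $G$ has a cover of length $4m/3$. Each vertex then lies on
exactly two cycles, so the edges covered twice form a perfect matching
and all other edges are covered once. By Lemma~\ref{lem:lift}(ii), each
principal cut contains exactly one edge covered twice, so exactly two
cycles cross it. Undoing the substitutions yields a cover of $Pg$ of
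length $20$, which is impossible.
\end{proof}

\section{Concluding remarks}

\subsection{}
Operation (O1) is redundant only because a substitution, as defined in
\cite{KMNS}, allows parallel edges at $v$. One may instead keep (O1) and
require $v$ to have three distinct neighbours in (O2). Indeed, suppose
that $v$ is joined twice to $u$ and once to $b$, and let $ua$ be the
third edge at $u$. Then $a\ne b$, since $K$ is bridgeless. The edges
$ua$ and $vb$ have the same colour in any colouring of $K$, so
$L=K-\{u,v\}+ab$ is colourable, and the substitution with $K-v$ is an
insertion of $L-ab$. Two such insertions into the same edge amount to a
single one.

\subsection{}
Theorem~\ref{thm:structure} makes no assumption on $\pi(G)$, and so it
also describes some snarks of index $4$. It shows that every optimal
$3$-array of a snark of defect $3$ extends to a cover by four perfect
matchings, unless the graph is a Petersen graph with the four vertices
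outside the core replaced by colourable pieces. In that case the index
is $4$ exactly when one of the nontrivial substitutions is not correct.

\end{document}
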